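\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\NSW}{\operatorname{NSW}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lt}{\mathrm L}
\newcommand{\Rt}{\mathrm R}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Maximizing Nash Social Welfare in the High-Multiplicity Setting:\\
Hardness with Two Item Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash social welfare is the geometric mean of the agents' utilities, and it is
the case $p=0$ of $p$-mean welfare. We consider additive utilities over
indivisible goods whose multiplicities are given in binary. Nguyen and
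Elbassioni proved that maximizing Nash welfare is polynomial-time solvable with
one item type and NP-hard with three, and they left two item types open. We
prove that the problem is NP-hard with two item types. This holds for the
threshold problem and for finding an optimal allocation, even if the agents
are listed individually and all numbers are positive integers. The
classification by the number of item types is thereby complete: for every fixed
rational $p<1$, hardness begins at exactly two types. In our reduction all
valuations are almost identical. Exponentially many allocations tie in the
second-order expansion of the objective, and the third-order term encodes
\textsc{Exact Cover}.
\end{abstract}

\tableofcontents

\section{Introduction}

When indivisible goods are divided among agents, the \emph{Nash social welfare}
(NSW) is a standard compromise between the total utility and the utility of the
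worst-off agent. It belongs to the family of $p$-mean objectives, in which
$p=1$ is utilitarian welfare, $p=0$ is Nash welfare, and $p=-\infty$ is
egalitarian welfare.

In the high-multiplicity setting the goods come in $q$ types, and the number of
copies of each type is written in binary. Nguyen and Elbassioni~\cite{NE26}
determined for which $q$ an optimal allocation can be found in polynomial time,
with one exception. Their Theorem~1 gives $\np$-hardness with two item types
for every fixed rational $p<1$ other than $0$, but it needs three item types
for Nash welfare. We remove the exception.

\begin{itemize}
\item We prove that maximizing Nash welfare is $\np$-hard with two item types.
The result holds under all the restrictions in Theorem~1 of~\cite{NE26}: the
agents are listed explicitly, and the item values, multiplicities, and
threshold are positive integers. With explicitly listed agents, the threshold
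problem is $\np$-complete.
\item Together with~\cite{NE26}, this gives the same boundary for every fixed
rational $p<1$. An optimal allocation can be found in polynomial time for
$q=1$, and finding one is $\np$-hard for $q=2$.
\end{itemize}

Table~\ref{tab:status} shows the completed classification.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
$q$ & Fixed rational $p<1$, $p\ne0$ & Nash: $p=0$ & Egalitarian: $p=-\infty$\\
\hline
$1$ & Polynomial time~\cite{GM79,NE26} & Polynomial time~\cite{NE26}
    & Polynomial time~\cite{MSS01,NE26}\\
$2$ & $\np$-hard~\cite{NE26} & \textbf{$\np$-hard (Theorem~\ref{thm:nash})}
    & Polynomial time~\cite{MSS01,NE26}\\
$\ge3$ & $\np$-hard~\cite{NE26} & $\np$-hard~\cite{NE26}
    & $\np$-hard~\cite{NE26}
\end{tabular}
\caption{Complexity of finding an optimal allocation with at most $q$ item
types and arbitrarily many agent types. The bold entry is new.}
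\label{tab:status}
\end{table}

The case $p=0$ needs a different construction. For $p\neq0$, the reduction
of~\cite{NE26} uses both item values of an agent to make her indifferent
between two bundles that encode an input number. Under Nash welfare, scaling
an agent's valuation changes nothing, so each agent has only one effective
parameter. Our reduction therefore encodes the input in the interaction
between groups of agents.

\section{Related Work}

With an unrestricted number of item types, maximizing Nash welfare is
APX-hard~\cite{Lee17}. For a constant number of item types, Nguyen,
Elbassioni, and Rothe~\cite{NER24} obtained $\np$-hardness with seven types by
adapting a scheduling reduction of Kouteck\'y and Zink~\cite{KZ}. Nguyen and
Elbassioni~\cite{NE26} lowered this number to three, which is the closest
earlier result. They also gave an FPTAS for every fixed number of item types.

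Exact algorithms exist when the number of agent types is also small. Jansen,
Ohnesorge, and Schumacher~\cite{JOS26}, building on Koana and
Kumabe~\cite{KK26}, maximize $p$-mean welfare for fixed $p<1$, $p\ne0$, in
fixed-parameter time with respect to the numbers of item and agent types
together. In our instances the number of agent types grows with the input.

Several other problems are well behaved with two item types. Egalitarian
welfare is solvable by the method of McCormick, Smallwood, and
Spieksma~\cite{MSS01}. EFX allocations exist~\cite{GMV22}, and they can be
chosen Pareto optimal~\cite{DDIS26}. The \emph{two-value} instances of Akrami
et al.~\cite{Akrami22} are a different restriction: they limit the numbers
that occur as item values, not the number of item types.

From~\cite{KZ,NE26} we take the general plan of giving each agent a choice
between two prescribed bundles and proving a gap for all other allocations.
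The final scaling to integers is as in~\cite{NE26}. Our lattice vectors are
built by continued-fraction recurrences, and Lemma~\ref{lem:cover} uses a
standard quadratic construction of integers with distinct differences, in the
spirit of Erd\H{o}s and Tur\'an~\cite{ET41}. The only external result needed
for Theorem~\ref{thm:nash} is the $\np$-completeness of
\textsc{Exact Cover}~\cite{Karp72}.

\section{Allocation Setting and Notation}

There are $n$ agents and two item types, with supply vector
$\boldsymbol m\in\ZZ_{>0}^2$ written in binary. A bundle is a vector in
$\ZZ_{\ge0}^2$. Agent $i$ has a utility function $u_i$, which is a linear form
with positive coefficients. An \emph{allocation} is a tuple
$z=(z_1,\dots,z_n)$ of bundles with $\sum_i z_i=\boldsymbol m$. Put
\[
 \NSW(z):=\Bigl(\prod_i u_i(z_i)\Bigr)^{1/n},\qquad
 \Lambda(z):=\sum_i\log u_i(z_i),
\]
with $\log0=-\infty$. For $p\ne0$, the $p$-mean welfare is
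$(\frac1n\sum_i u_i(z_i)^p)^{1/p}$, taken to be zero if $p<0$ and some utility
vanishes. We write $\OPT_p$ for the optimal welfare, and $[r]:=\{1,\dots,r\}$.

The coordinates of $v\in\mathbb R^2$ are $x(v)$ and $y(v)$, and
$\det(v,v'):=x(v)y(v')-y(v)x(v')$. An integer vector is \emph{primitive} if its
coordinates are coprime. For linear forms $\xi,e$, the number $\det(\xi,e)$ is
the determinant of their coefficient matrix, so that
\begin{equation}\label{eq:det}
 \xi(v)e(v')-e(v)\xi(v')=\det(\xi,e)\det(v,v').
\end{equation}
Estimates for forms refer to their coefficients.

An instance of \textsc{Exact Cover} consists of subsets $C_1,\dots,C_{k_0}$ of
$[n_0]$. It is a yes-instance if some of these sets partition $[n_0]$. We may
assume that $k_0\ge2$ and $n_0\ge1$.

\section{Hardness Results}\label{sec:hardness}

\begin{theorem}[Hardness with two item types]\label{thm:all}
Fix a rational $p<1$. With two item types, it is $\np$-hard to decide whether
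$\OPT_p\ge\tau$, and it is $\np$-hard to find an optimal allocation. Both
statements remain true if the agents are listed explicitly and the item values,
the multiplicities, and $\tau$ are positive integers written in binary.
\end{theorem}

\begin{proof}
For $p\neq0$ this is contained in Theorem~1 of~\cite{NE26}. The case $p=0$ is
the next theorem.
\end{proof}

\begin{theorem}[Nash-welfare hardness with two item types]\label{thm:nash}
With two item types and explicitly listed agents, deciding whether
$\OPT_0\ge\tau$ is $\np$-complete, and finding an allocation of maximum Nash
welfare is $\np$-hard. The item values, the multiplicities, and $\tau$ may be
restricted to positive integers.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:nash}. The proofs of the
technical Lemmas~\ref{lem:line}--\ref{lem:cover} are in
Appendix~\ref{app:tech}.

\subsection{Overview of the reduction}

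All agents have nearly the same valuation $e$, and the supply is worth a very
large amount $U$ per agent. A \emph{left} agent slightly undervalues the first
item type, and a \emph{right} agent slightly undervalues the second. For all
competitive allocations,
\[
 \Lambda(z)=n\log U-\frac{\Psi_2(z)}{U^2}+\frac{\Psi_3(z)}{U^3}+\cdots
\]
with explicit functions $\Psi_2$ and $\Psi_3$. An optimal allocation thus
minimizes $\Psi_2$ first, and $\Psi_3$ decides among the ties.

The agents form $r$ \emph{gadgets} on successive scales. Later gadgets trade
vectors that contain more items but have smaller $e$-value. Gadget $j$ has two
states $\varepsilon_j=\pm1$, and switching it shifts the bundle of every later
agent by the same integer vector. We show that the resulting $2^r$ allocations
beat all others in $\Psi_2$. Within $\Psi_3$, the interaction of gadget $k$
with an earlier gadget $j$ is a linear function of the shift caused by $j$.
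Tiny changes to three valuations in gadget $k$ let us prescribe this function
up to a small positive factor. We use this freedom to make the welfare a
decreasing function of a squared error, which is small exactly when the states
describe an exact cover.

Fix an \textsc{Exact Cover} instance, and put
\[
 r:=k_0+n_0k_0(k_0-1),\qquad \nu:=\max\{3r,\nu_0\},
\]
where $\nu_0$ is a sufficiently large absolute constant. The symbols $O$,
$\Omega$, and $\Theta$ hide absolute constants, and the last two also assert
positivity.

\subsection{Packs of agents}

The first lemma describes the second-order cost of a single agent. Her good
bundles all lie on one lattice line.

\begin{lemma}[The cost of one agent]\label{lem:line}
Let $\xi,e$ be linear forms with $V:=|\det(\xi,e)|>0$. Let $g$ be primitive,
with $\gamma:=e(g)>0$, $\chi:=\xi(g)\neq0$, and $\gamma|\chi|\le V/1000$. Put
$\ind(P):=(\gamma\xi(P)-\chi e(P))/V$. Let $\mathcal L$ be a translate of
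$\ZZ^2$ on which $\ind$ takes values in $\zeta+\ZZ$, where
$\frac1{10}\le\zeta\le\frac25$. Call $\{P\in\mathcal L:\ind(P)=\zeta\}$ the
\emph{first line}. Suppose that
\[
 |\beta|\le\frac{V}{20\gamma},\qquad \theta\chi<0,\qquad
 \gamma\le|\theta|\le12\gamma,\qquad t:=-\frac{\theta\gamma}{\chi}.
\]
Put $\varphi(P):=t(\xi(P)+\beta)+e(P)^2/2$. There is a number $\varphi_*$ with
the following properties.
\begin{enumerate}
\item[(a)] On the first line, $\varphi(P)=\varphi_*+(e(P)-\theta)^2/2$.
Consecutive points of this line differ by $g$.
\item[(b)] If $P\in\mathcal L$ is off the first line and $\xi(P)+\beta\ge0$,
then $\varphi(P)\ge\varphi_*+2\gamma^2$.
\item[(c)] If $P$ is on the first line and $|e(P)|\le13\gamma$, then
$0<t(\xi(P)+\beta)\le6\gamma V/|\chi|$.
\end{enumerate}
\end{lemma}

Left and right agents will use the translates
\[
 \mathcal L_\Lt:=\ZZ^2+(\tfrac3{10},0),\qquad
 \mathcal L_\Rt:=\ZZ^2-(\tfrac1{10},0).
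\]
For primitive $g$, the form $\det(\cdot,g)$ maps them onto
$\frac3{10}y(g)+\ZZ$ and $-\frac1{10}y(g)+\ZZ$, respectively. We use two types
of primitive vectors $g$. Each has a \emph{base point} $b$, determined up to
integer multiples of $g$, and a group of agents called a \emph{pack with
direction $g$}.

\begin{itemize}
\item \emph{Type I:} $y(g)\equiv4\pmod{10}$. The base point satisfies
$\det(b,g)=\frac15$ and $b+g/2\in\mathcal L_\Lt$. A pack consists of two left
agents with \emph{midpoint} $b$ and one right agent with midpoint $-2b$.
\item \emph{Type II:} $y(g)\equiv1\pmod{10}$. The base point satisfies
$\det(b,g)=\frac1{10}$ and $-b+g/2\in\mathcal L_\Rt$. A pack consists of one
left agent with midpoint $3b$ and three right agents with midpoint $-b$.
\end{itemize}

The midpoints of a pack sum to zero. If an agent has midpoint $P$, then both
points $P\pm g/2$ lie in the translate of her side. Indeed, for type~I we have
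$g/2\equiv(\frac12,0)$ modulo $\ZZ^2$, so
$-2b+g/2\equiv(-\frac6{10}+\frac12,0)$. For type~II we have
$b\equiv g/2+(\frac1{10},0)$, so $3b+g/2\equiv(\frac3{10},0)$. Moreover,
\begin{equation}\label{eq:offsets}
 \det(P,g)\in\{\tfrac15,\tfrac3{10}\}\ \text{ for left agents},\qquad
 -\det(P,g)\in\{\tfrac25,\tfrac1{10}\}\ \text{ for right agents}.
\end{equation}
An \emph{idle pack} is a type~II pack with $b$ replaced by $b+g/2$. Its
midpoints also sum to zero and satisfy~\eqref{eq:offsets}, but they lie in the
translates themselves.

\subsection{The vectors of a gadget}

Put $A:=3^{40}$ and $B:=2^{48}-6000$, and define
\[
 d_1:=(7,-6),\qquad d_2:=(1,-1),\qquad d_3:=d_1+2000d_2,
\]
\begin{equation}\label{eq:Delta}
 \Delta:=3d_1+2^{48}d_2+(A-3)d_3=Ad_3+Bd_2.
\end{equation}
The vectors $d_1,d_3$ have type~I, and $-d_2$ has type~II. Since
$\det(d_2,d_3)=1$ and $\gcd(A,B)=1$, the vector $\Delta$ is primitive. We have
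$x(\Delta)>0>y(\Delta)$, and $A\equiv B\equiv1\pmod5$ gives
$y(\Delta)=-2006A-B\equiv8\pmod{10}$. Fix $\Delta'\in\ZZ^2$ with
$\det(\Delta',\Delta)=1$. Choose integers
\begin{itemize}
\item $a_1\in[\nu,\nu+6)$, an odd multiple of $3$;
\item $a_2\in[\nu^2,\nu^2+20)$, a multiple of $5$ with
$3(a_2-1)\equiv A+a_1\pmod4$;
\item $a_3\in[\nu^2,\nu^2+10)$, odd and with
$y(2\Delta'+a_3\Delta)\equiv4\pmod{10}$.
\end{itemize}
Define
\[
 F:=2\Delta'+a_3\Delta,\qquad s:=\Delta-a_1F,\qquad G:=F-a_2s.
\]
Then $s\in2\ZZ^2$, $\det(F,s/2)=1$, and $G\equiv F\pmod{10}$. Hence $F$ and $G$
are primitive of type~I. Whenever $f+h=a_1$, we have
\begin{equation}\label{eq:shift}
 \Delta-fF-hG=s+h(F-G)=(a_2h+1)\,s.
\end{equation}
This identity will let every gadget cause a copy of the same shift $s$,
although the number of later agents varies.

\begin{lemma}[Reference forms]\label{lem:forms}
One can compute rational forms $E,X$, with coefficients of size $O(1)$ and
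encoding length $O(\log\nu)$, and base points $b_g$ of norm $O(\nu^9)$ for
$g\in\{d_1,-d_2,d_3,F,G\}$, such that the following hold.
\begin{enumerate}
\item[(a)] We have $\det(X,E)=\Theta(1)$, $E=\det(\Delta,\cdot)+O(\nu^{-2})$,
$X(d_1)<X(d_2)=1$, and
\[
\begin{array}{c|cccccc}
 & d_1,\ d_3 & -d_2 & \Delta & F & s & G\\ \hline
 E & \Theta(1) & \Theta(1) & \Theta(\nu^{-2}) & \Theta(\nu^{-3})
   & \Theta(\nu^{-5}) & \Theta(\nu^{-9})\\
 X & \Theta(1) & -1 & \Theta(1) & \Theta(\nu^{2}) & -\Theta(\nu^{3})
   & \Theta(\nu^{5})
\end{array}
\]
\item[(b)] Each of the five directions $g$ satisfies
$|X(g)|E(g)\le\det(X,E)/2000$, $E(b_g)X(g)<0$, and
$1.9\le|E(b_g)|/E(g)\le3.1$.
\item[(c)] The numbers
\[
 K_1:=2|E(b_{d_1})|E(d_1)^2,\quad
 K_2:=3\cdot2^{46}|E(b_{-d_2})|E(d_2)^2,\quad
 K_3:=\tfrac23(A-3)|E(b_{d_3})|E(d_3)^2
\]
satisfy $\bigl|K_1/X(d_1)-K_2/X(d_2)+K_3/X(d_3)\bigr|\le\nu^{-10}$.
\item[(d)] Consider the multiset of $3$ copies of $d_1$, $2^{48}$ copies of
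$d_2$, and $A-3$ copies of $d_3$. The sum $v$ of any nonempty proper
submultiset satisfies $|E(v)|\ge1/2$.
\end{enumerate}
\end{lemma}

\subsection{Scales and the encoding of the source problem}

The next lemma reproduces the forms $E$ and $X$ on many scales.

\begin{lemma}[Self-similar scales]\label{lem:scales}
\begin{enumerate}
\item[(a)] One can compute an integer matrix $M$ with $\det M=1$, congruent to
the identity modulo $10$, and of encoding length $O(\log\nu)$, with the
following property. There are $\mu\ge\nu^{50}$ and real forms
$E^*=E+O(\nu^{-50})$ and $X^*=X+O(\nu^{-50})$ such that
$E^*\circ M=\mu^{-1}E^*$ and $X^*\circ M=\mu X^*$. All these numbers lie in a
real quadratic field and are computable in polynomial time.
\item[(b)] Given $\ell^*\ge1$, one can compute in time polynomial in $\ell^*$
and $\log\nu$ a rational form $e$ with positive coefficients, positive rational
multiples $\xi_\Lt$ of $x$ and $\xi_\Rt$ of $y$, and an integer vector
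$W\equiv(1,0)\pmod{10}$ with $x(W)>0>y(W)$ and $e(W)=0$. The coefficients of
$\xi_\Lt,\xi_\Rt$ are $O(1)$, and for $1\le\ell\le\ell^*$ the forms
\[
 \mu^{\ell}\,e\circ M^\ell-E,\qquad
 \mu^{-\ell}\,\xi_\Lt\circ M^\ell-X,\qquad
 \mu^{-\ell}\,\xi_\Rt\circ M^\ell+X
\]
are $O(\nu^{-50})$.
\end{enumerate}
\end{lemma}

The source instance enters the reduction through the following lemma.

\begin{lemma}[Encoding of \textsc{Exact Cover}]\label{lem:cover}
One can compute in polynomial time integers $1\le\ell_1<\dots<\ell_r$ that are
polynomially bounded in $r$, a rational linear form $\lambda$, and a rational
number $T$ with the following property. Put $s_j:=M^{\ell_j}s$ and
\[
 \dev(\varepsilon):=\lambda\Bigl(\sum_{j=1}^r\varepsilon_js_j\Bigr)-T
 \qquad(\varepsilon\in\{-1,1\}^r).
\]
In a yes-instance, $|\dev(\varepsilon)|\le1/8$ for some $\varepsilon$. In a
no-instance, $|\dev(\varepsilon)|\ge3/8$ for every $\varepsilon$.
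\end{lemma}

From now on, $e,\xi_\Lt,\xi_\Rt,W$ are given by Lemma~\ref{lem:scales}(b) with
$\ell^*=\ell_r$.

\subsection{The welfare instance}

\step{Agents.}
For $j\in[r]$, put $h_j:=3(r-j)$ and $f_j:=a_1-h_j>0$. Gadget $j$ consists of
the following agents, grouped into packs with the base points of
Lemma~\ref{lem:forms}. The last row uses idle packs.
\[
\begin{array}{l|c|c|c}
 \text{Role}&\text{Direction}&\text{Number of agents}&\text{Move}\\ \hline
 \text{Choosers}&d_1&3&d_1\\
 \text{Choosers}&-d_2&2^{48}&d_2\\
 \text{Choosers}&d_3&A-3&d_3\\
 \text{Followers}&F&f_j&-F\\
 \text{Correctors}&G&h_j&-G-s\\
 \text{Idle agents}&-d_2&3(a_2-1)-A-2^{48}-a_1&0
\end{array}
\]
Each count is a nonnegative multiple of the corresponding pack size. Apply
$M^{\ell_j}$ to the direction, midpoint, and move of each agent $i$ of gadget
$j$, and call the results $g_i$, $P_i$, and $D_i$. The matrix $M$ preserves
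determinants, types, and the translates $\mathcal L_\Lt,\mathcal L_\Rt$, so the
properties of packs remain valid. Let $\xi_i$ be $\xi_\Lt$ or $\xi_\Rt$
according to the side of $i$.

After the gadgets comes one more agent, the \emph{reservoir}, with $P_i:=0$ and
$\xi_i:=0$. Every gadget has $3(a_2-1)$ agents, so $n=O(\nu^3)$. The number of
agents after gadget $j$ is $N_j':=h_j(a_2-1)+1$. Put
$N_j:=N_j'+h_j=a_2h_j+1$. By~\eqref{eq:Delta} and~\eqref{eq:shift}, the moves
of gadget $j$ sum to $N_j's_j$. Define
\[
 Y_{ij}:=\begin{cases}
  0,&i\text{ comes before gadget }j,\\
  D_i/2,&i\text{ belongs to gadget }j,\\
  -s_j/2,&i\text{ comes after gadget }j.
 \end{cases}
\]
Then
\begin{equation}\label{eq:balance}
 \sum_iY_{ij}=0,\qquad\text{and $Y_{ij}$ is the same for all agents $i$ of a
 pack.}
\end{equation}

\step{Supply and canonical allocations.}
Let $Z$ be a large positive integer, to be fixed last. Put
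\[
 c_0:=\bigl(\lceil(Z+\tfrac3{10})x(W)\rceil,\ -(Z+\tfrac1{10})y(W)\bigr),
 \quad c_\Lt:=c_0-(Z+\tfrac3{10})W,\quad c_\Rt:=c_0+(Z+\tfrac1{10})W.
\]
Since $W\equiv(1,0)\pmod{10}$, we have $c_0\in\ZZ^2$,
$\ZZ^2-c_\Lt=\mathcal L_\Lt$, $\ZZ^2-c_\Rt=\mathcal L_\Rt$,
$x(c_\Lt)=\frac7{10}$, and $y(c_\Rt)=0$. The other four coordinates of these
three points are at least $Z$. All three points have the same value
$U:=e(c_0)$, which grows linearly with $Z$. Let $c_i$ be $c_\Lt$, $c_\Rt$, or
$c_0$ according to whether $i$ is a left agent, a right agent, or the
reservoir. The supply is $\boldsymbol m:=\sum_ic_i$.

For $\varepsilon\in\{-1,1\}^r$, the \emph{canonical allocation}
$z(\varepsilon)$ is given by
\[
 z_i(\varepsilon):=c_i+P_i+\sum_{j=1}^r\varepsilon_jY_{ij}.
\]
These vectors are integral by the properties of packs and because
$s\in2\ZZ^2$. They sum to $\boldsymbol m$ by~\eqref{eq:balance}, so
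$\boldsymbol m$ is integral too. Their nonnegativity is proved in
Lemma~\ref{lem:gap}.

\step{Utilities.}
Each agent $i$ of a gadget has a \emph{penalty} $t_i>0$, and the reservoir has
$t_i:=0$. The utility of a bundle $v$ is
\[
 u_i(v):=e(v)-\frac{t_i}{U}\,\xi_i(v).
\]
For an allocation $z$, put $\delta_i:=e(z_i)-U$, so that $\sum_i\delta_i=0$.
Define
\[
 \Psi_2(z):=\sum_i\Bigl(t_i\xi_i(z_i)+\frac{\delta_i^2}2\Bigr),\qquad
 \Psi_3(z):=\sum_i\Bigl(t_i\xi_i(z_i)\delta_i+\frac{\delta_i^3}3\Bigr).
\]

\step{Units and regular penalties.}
To work \emph{in the units of gadget $j$} means to apply $M^{-\ell_j}$ to all
vectors, to replace $e$ by $\mu^{\ell_j}e\circ M^{\ell_j}$ and $\xi_i$ by
$\mu^{-\ell_j}\xi_i\circ M^{\ell_j}$, and to multiply penalties by
$\mu^{3\ell_j}$. This multiplies $\Psi_2$ by $\mu^{2\ell_j}$. In these units
the vectors of gadget $j$ are those in the table, and $e,\xi_\Lt,\xi_\Rt$ equal
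$E,X,-X$ up to $O(\nu^{-50})$. Since the vectors have norm $O(\nu^9)$, the
values in Lemma~\ref{lem:forms} change by only $O(\nu^{-41})$.

The \emph{base penalty} of agent $i$ is
\begin{equation}\label{eq:base}
 \bar t_i:=-\frac{e(P_i)\,e(g_i)}{\xi_i(g_i)}.
\end{equation}
It is positive by Lemma~\ref{lem:forms}(b), since both the midpoint and the
form $\xi_i$ change sign between the two sides. In the units of the agent's own
gadget, it is $\Theta(1)$ for choosers and idle agents, $\Theta(\nu^{-8})$ for
followers, and $\Theta(\nu^{-23})$ for correctors.

In each gadget we declare three choosers to be \emph{tuned}: a left one with
direction $d_1$, a left one with direction $-d_2$, and the right one with
direction $d_1$. A penalty vector $t$ is \emph{regular} if $t_i=\bar t_i$ for
all untuned agents, and $|t_i-\bar t_i|\le\nu^{-9}$ for each tuned agent in the
units of her gadget.

\subsection{A gap for noncanonical allocations}

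\begin{lemma}[Second-order gap]\label{lem:gap}
Let $t$ be regular, and let $Z$ exceed the absolute values of the coordinates
of all vectors $z_i(\varepsilon)-c_i$. Then every $z(\varepsilon)$ is an
allocation. For each noncanonical allocation $z$ there is an $\varepsilon$ with
\[
 \Psi_2(z)\ge\Psi_2(z(\varepsilon))+\nu^{-22}\mu^{-2\ell_r}.
\]
\end{lemma}

\begin{proof}
Fix a gadget $j$ and signs $\varepsilon_1,\dots,\varepsilon_j$, and work in the
units of gadget $j$. Call its choosers, followers, and idle agents
\emph{coarse}. Call its correctors and all later agents \emph{fine}; there are
$N_j$ fine agents. Put
\[
 w:=-\tfrac12\sum_{k<j}\varepsilon_ks_k,\qquad
 w':=w-\tfrac12\varepsilon_js_j .
\]
Both vectors are integral. For a bundle $z_i$, put
\[
 \hat z_i:=z_i-c_i-w,\qquad \varphi_i:=t_i\xi_i(z_i)+e(\hat z_i)^2/2,
\]
and define $\hat z_i'$ and $\varphi_i'$ in the same way with $w'$ in place of
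$w$.

\step{Single agents.}
We apply Lemma~\ref{lem:line} to $\varphi_i$ for each coarse agent, and to
$\varphi_i'$ for each corrector, with $g=g_i$ and $\xi=\xi_i$. Let us check its
hypotheses.
\begin{itemize}
\item The bound on $\gamma|\chi|$ follows from Lemma~\ref{lem:forms}(b).
\item Since $\det(\xi_\Lt,e)>0>\det(\xi_\Rt,e)$, equations~\eqref{eq:det}
and~\eqref{eq:offsets} show that $\zeta:=\ind(P_i)$ lies in
$[\frac1{10},\frac25]$.
\item By~\eqref{eq:base}, $\theta=e(P_i)$, up to an error $O(\nu^{-9})$ for a
tuned agent. Lemma~\ref{lem:forms}(b) gives $1.8\le|\theta|/\gamma\le11$.
\item For a coarse agent, $\beta=\xi_i(c_i+w)=O(\nu^3/\mu)$, while
$V/\gamma=\Omega(1)$. For a corrector, $\beta=\xi_i(c_i+w')=O(\nu^3)$, while
$V/\gamma=\Theta(\nu^9)$.
\end{itemize}
The \emph{designated points} of agent $i$ are $P_i$ if she is idle, and
$P_i\pm g_i/2$ otherwise. They lie on her first line. In a canonical allocation
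with the given signs, $\hat z_i$ is designated for each coarse agent, and
$\hat z_i'=P_i-\varepsilon_jG/2$ is designated for each corrector.

Put $\varphi_i^0:=\varphi_*$ for idle agents and
$\varphi_i^0:=\varphi_*+e(g_i)^2/8$ for the others. Lemma~\ref{lem:line} yields
three facts.
\begin{enumerate}
\item[(i)] A designated point has cost $\varphi_i^0$, up to an error
$O(\nu^{-9})$ for the three tuned agents.
\item[(ii)] Every other bundle has cost at least $\varphi_i^0+e(g_i)^2/2$.
\item[(iii)] At a designated point,
$0<t_i\xi_i(z_i)=O(e(g_i)/|\xi_i(g_i)|)$.
\end{enumerate}
By (iii), the canonical bundle of a left agent has a positive first coordinate,
and that of a right agent has a positive second coordinate. All remaining
coordinates are nonnegative by the choice of $Z$. Hence every $z(\varepsilon)$
is an allocation.

\step{The cost of the fine agents in a canonical allocation.}
Consider a canonical allocation with the given signs. For a later agent, (iii)
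gives $t_i\xi_i(z_i)=O(1)$ in the units of her own gadget, which is
$O(\mu^{-2})$ in the present units. Also $e(\hat z_i')=O(\mu^{-1})$, because
$\hat z_i'$ is a sum of vectors from later scales. For a corrector of gadget
$j$, we have $\varphi_i'=O(\nu^{-14})$. Thus
\begin{equation}\label{eq:finecost}
 \sum_{i\text{ later}}\varphi_i'=O(\nu^3\mu^{-2}),\qquad
 \sum_{i\text{ fine}}\varphi_i'=O(\nu^{-13}).
\end{equation}

\step{The first noncanonical gadget.}
Now let $z$ be noncanonical. Choose $j$ maximal such that gadgets
$1,\dots,j-1$ receive their canonical bundles for some signs
$\varepsilon_1,\dots,\varepsilon_{j-1}$. Then $j\le r$, since the bundles of
the gadgets determine that of the reservoir. A \emph{continuation} is a
canonical allocation with these $j-1$ signs. In $z$ and in every continuation,
the vectors $\hat z_i$ of the coarse and fine agents sum to zero. On all these
allocations, $\Psi_2$ therefore equals $\sum\varphi_i$, taken over the coarse
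and fine agents, plus a common constant.

Put $S:=\sum_{i\text{ coarse}}e(\hat z_i)$ and
$\Phi:=\sum_{i\text{ coarse}}\varphi_i^0$. Penalty terms are nonnegative, so
the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
 \sum_{i\text{ fine}}\varphi_i\ge\frac{S^2}{2N_j}.
\end{equation}
By~\eqref{eq:shift}, the moves of the coarse agents have total value
\[
 \Gamma:=e(\Delta-f_jF)=N_je(s)+h_je(G),\qquad\text{where}\quad
 N_je(s)\le\Gamma\le2N_je(s).
\]
In particular, $\Gamma=O(\nu^{-2})$ and $\Gamma^2/N_j=O(\nu^{-7})$.

In a continuation, $S=\varepsilon_j\Gamma/2$. The sum of squared deviations of
the numbers $e(\hat z_i)$ of the fine agents from their mean is at most
$\sum_{i\text{ fine}}e(\hat z_i')^2$, since $\hat z_i'-\hat z_i$ does not
depend on $i$. By (i) and~\eqref{eq:finecost}, every continuation thus has
\begin{equation}\label{eq:cont}
 \sum\varphi_i\le\Phi+\frac{\Gamma^2}{8N_j}+O(\nu^{-9}).
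\end{equation}
We distinguish three cases for $z$.

\step{Case 1: some coarse agent is not at a designated point.}
Every coarse agent has $e(g_i)=\Omega(\nu^{-3})$. Hence (i), (ii),
and~\eqref{eq:cs} give $\sum\varphi_i\ge\Phi+\Omega(\nu^{-6})$. This
exceeds~\eqref{eq:cont} by $\Omega(\nu^{-6})$.

\step{Case 2: all coarse agents are at designated points, but not with a common
sign.}
Call a chooser or follower \emph{positive} if $\hat z_i=P_i+D_i/2$, and
\emph{negative} if $\hat z_i=P_i-D_i/2$. In this case both kinds occur. Since
the midpoints sum to zero,
\[
 S=\sum_{i\text{ positive}}e(D_i)-\frac\Gamma2 .
\]
If there are choosers of both kinds, Lemma~\ref{lem:forms}(d) and
$f_je(F)=O(\nu^{-2})$ give $|S|\ge1/3$. If all choosers are negative, some
follower is positive, and $S\le-\Gamma/2-e(F)$. If all choosers are positive,
some follower is negative, and $S\ge\Gamma/2+e(F)$. So $|S|\ge\Gamma/2+e(F)$ in
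each situation, and
\[
 \frac{S^2}{2N_j}-\frac{\Gamma^2}{8N_j}\ge\frac{\Gamma e(F)}{2N_j}
 \ge\frac{e(s)e(F)}2=\Omega(\nu^{-8}).
\]
By (i) and~\eqref{eq:cs}, the cost of $z$ exceeds~\eqref{eq:cont} by
$\Omega(\nu^{-8})$.

\step{Case 3: the coarse agents have their canonical bundles for a sign
$\varepsilon_j$.}
Compare $z$ with a continuation having this sign. The fine agents receive the
same total in both allocations. The difference in $\Psi_2$ therefore equals the
difference in $\sum_{i\text{ fine}}\varphi_i'$. Let $\Phi'$ be the sum of
$\varphi_i^0$ over the correctors. By (i) and~\eqref{eq:finecost}, the
continuation has cost $\Phi'+O(\nu^3\mu^{-2})$.

If some corrector in $z$ is not at a designated point, then (ii) shows that $z$
has cost at least $\Phi'+e(G)^2/2$. Otherwise, by the maximality of $j$, a
positive number $k$ of correctors have $\hat z_i'=P_i+\varepsilon_jG/2$. The
vectors $\hat z_i'$ of the later agents sum to zero in the continuation, so
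they sum to $-k\varepsilon_jG$ in $z$. By the Cauchy--Schwarz inequality, $z$
then has cost at least $\Phi'+e(G)^2/(2N_j')$. Either way, the excess over the
continuation is $\Omega(\nu^{-21})$.

In all three cases the excess is at least $\nu^{-22}$. Returning to the
original units multiplies it by $\mu^{-2\ell_j}\ge\mu^{-2\ell_r}$.
\end{proof}

\subsection{Prescribing the interaction between gadgets}

For $k\in[r]$, define three linear functions of the penalty vector:
\[
 Q_k^0(t):=\sum_it_i\xi_i(Y_{ik}),\qquad
 Q_k^\Lt(t):=\sum_{i\text{ left}}t_ie(Y_{ik}),\qquad
 Q_k^\Rt(t):=\sum_{i\text{ right}}t_ie(Y_{ik}).
\]

\begin{lemma}[Expansion on canonical allocations]\label{lem:expand}
For every rational $t$,
\begin{align*}
 \Psi_2(z(\varepsilon))&=\kappa(t)+\sum_k\varepsilon_kQ_k^0(t),\\
 \Psi_3(z(\varepsilon))&=\alpha_t(\varepsilon)
 -\frac12\sum_{j<k}\varepsilon_j\varepsilon_k
 \bigl(\xi_\Lt(s_j)Q_k^\Lt(t)+\xi_\Rt(s_j)Q_k^\Rt(t)+e(s_j)Q_k^0(t)\bigr).
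\end{align*}
Here $\kappa$ is an affine function of $t$, and $\alpha_t$ is an affine
function of $\varepsilon$. Their coefficients are rational, independent of $Z$,
and computable in polynomial time.
\end{lemma}

\begin{proof}
We have $\delta_i=e(P_i)+\rho_i$, where
$\rho_i:=\sum_j\varepsilon_je(Y_{ij})$. The number $\rho_i$ is constant on each
pack, and the midpoints of a pack sum to zero. Therefore
$\sum_ie(P_i)\rho_i=\sum_ie(P_i)\rho_i^2=0$.

If $Y_{ik}\neq0$, then $Y_{ij}=-s_j/2$ for every $j<k$. Together
with~\eqref{eq:balance}, this gives
\[
 \sum_ie(Y_{ij})e(Y_{ik})=0\quad(j<k),\qquad
 \sum_ie(Y_{ij})e(Y_{ik})e(Y_{il})=0\quad(j<k<l).
\]
Since $\varepsilon_j^2=1$, it follows that $\sum_i\delta_i^2$ is constant and
that $\sum_i\delta_i^3$ is affine in $\varepsilon$. The first formula now
follows from
$\xi_i(z_i(\varepsilon))=\xi_i(c_i+P_i)+\sum_k\varepsilon_k\xi_i(Y_{ik})$.

The sum $\sum_it_i\xi_i(z_i)\delta_i$ is quadratic in $\varepsilon$. For $j<k$,
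its coefficient of $\varepsilon_j\varepsilon_k$ is
\[
 \sum_it_i\bigl(\xi_i(Y_{ij})e(Y_{ik})+\xi_i(Y_{ik})e(Y_{ij})\bigr)
 =-\frac12\sum_it_i\bigl(\xi_i(s_j)e(Y_{ik})+\xi_i(Y_{ik})e(s_j)\bigr).
\]
This proves the second formula. Finally, $\xi_i(c_i)$ does not depend on $Z$,
because $x(c_\Lt)=\frac7{10}$ and $y(c_\Rt)=0$.
\end{proof}

\begin{lemma}[Tuning]\label{lem:tune}
The linear map from the $3r$ tuned penalties to the $3r$ numbers
$Q_k^0,Q_k^\Lt,Q_k^\Rt$ is invertible. Suppose that the untuned agents have
their base penalties, and that for each $k$ the three numbers
$Q_k^0,Q_k^\Lt,Q_k^\Rt$ have absolute value at most $\nu^{-10}$ in the units of
gadget $k$. Then every tuned agent has $t_i-\bar t_i=O(\nu^{-10})$ in the units
of her gadget.
\end{lemma}

\begin{proof}
The triple $(Q_k^0,Q_k^\Lt,Q_k^\Rt)$ involves only gadget $k$ and later agents,
so the map is block triangular. Work in the units of gadget $k$. Up to
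$O(\nu^{-50})$, the columns of the diagonal block are
\[
 \tfrac12\bigl(X(d_1),E(d_1),0\bigr),\qquad
 \tfrac12\bigl(X(d_2),E(d_2),0\bigr),\qquad
 \tfrac12\bigl(-X(d_1),0,E(d_1)\bigr).
\]
Their determinant has absolute value $E(d_1)\det(X,E)/8=\Theta(1)$. Hence the
block is invertible, and its inverse has entries $O(1)$.

We prove the second assertion by downward induction on $k$. The penalties of
later agents are then $O(\mu^{-3})$ in the present units, so these agents
contribute $O(\nu^6\mu^{-3})$ to each entry of the triple. It suffices to show
that the agents of gadget $k$, with their base penalties, contribute
$O(\nu^{-10})$ to each entry.

\step{The entry $Q_k^0$.}
By~\eqref{eq:base}, $\bar t_i\xi_i(g_i)=-e(P_i)e(g_i)$, and these numbers sum
to zero over each pack. Only the summand $-s$ in the moves of the correctors
remains. It contributes $O(\nu\cdot\nu^{-23}\cdot\nu^3)$.

\step{The entries $Q_k^\Lt$ and $Q_k^\Rt$.}
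Consider a pack of choosers with direction $g$. Its left agents have total base
penalty $2|E(b_g)|E(g)/|X(g)|$ if $g$ has type~I, and $3|E(b_g)|E(g)/|X(g)|$ if
$g$ has type~II, up to $O(\nu^{-50})$. The same is true of its right agents.
By Lemma~\ref{lem:forms}(c), the choosers therefore contribute
\[
 \frac12\Bigl(\frac{K_1}{X(d_1)}-\frac{K_2}{X(d_2)}+\frac{K_3}{X(d_3)}\Bigr)
 +O(\nu^{-50})=O(\nu^{-10})
\]
to each of the two entries. The followers contribute
$O(\nu\cdot\nu^{-8}\cdot\nu^{-3})=O(\nu^{-10})$, the correctors contribute
$O(\nu\cdot\nu^{-23}\cdot\nu^{-5})$, and the idle agents contribute nothing.
\end{proof}

\subsection{Completing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
The decision problem is in $\np$: with explicitly listed agents,
$\prod_iu_i(z_i)$ and $\tau^n$ are rationals of polynomial encoding length. We
prove hardness.

\step{The penalties.}
Write $\lambda=\lambda_\Lt\xi_\Lt+\lambda_\Rt\xi_\Rt$ with rational
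$\lambda_\Lt,\lambda_\Rt$. Choose a rational $\eta>0$ of polynomial encoding
length, so small that the values
\[
 Q_k^0=0,\qquad Q_k^\Lt=4\eta\lambda(s_k)\lambda_\Lt,\qquad
 Q_k^\Rt=4\eta\lambda(s_k)\lambda_\Rt\qquad(k\in[r])
\]
meet the bound in Lemma~\ref{lem:tune}. Let $t^0$ be the penalty vector that
attains these values and agrees with $\bar t$ on the untuned agents. By
Lemma~\ref{lem:expand}, the coefficient of $\varepsilon_j\varepsilon_k$ in
$\Psi_3(z(\varepsilon))$ under $t^0$ is $-2\eta\lambda(s_j)\lambda(s_k)$. This
is also its coefficient in $-\eta\dev(\varepsilon)^2$. Hence we can compute
rationals $\alpha_0,\dots,\alpha_r$ such that, under $t^0$,
\begin{equation}\label{eq:psi3}
 \Psi_3(z(\varepsilon))=-\eta\dev(\varepsilon)^2+\alpha_0
 +\sum_k\alpha_k\varepsilon_k .
\end{equation}
Let $t^1$ be the vector supported on the tuned agents with
$Q_k^0(t^1)=\alpha_k$ and $Q_k^\Lt(t^1)=Q_k^\Rt(t^1)=0$ for all $k$. The
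penalties of the instance are
\[
 t:=t^0+t^1/U.
\]
Both $t^0$ and $t^1$ come from nonsingular rational linear systems of
polynomial size, and neither depends on $Z$. By Lemma~\ref{lem:expand}, there
are rationals $\kappa_0,\kappa_1$, independent of $Z$, such that under $t$
\begin{equation}\label{eq:psi2}
 \Psi_2(z(\varepsilon))=\kappa_0
 +\frac1U\Bigl(\kappa_1+\sum_k\alpha_k\varepsilon_k\Bigr).
\end{equation}

Below, $O^*$ hides factors bounded by $2^{\operatorname{poly}(r)}$ and
independent of $Z$. We take $Z=2^{\operatorname{poly}(r)}$ large enough to
dominate all of them. In particular, $t$ is regular, all item values are
positive, and Lemma~\ref{lem:gap} applies.

\step{The welfare of canonical allocations.}
For any allocation, put
$v_i:=u_i(z_i)/U-1=\delta_i/U-t_i\xi_i(z_i)/U^2$. Suppose that all $\delta_i$
and $t_i\xi_i(z_i)$ are $O^*(1)$. Expanding $\log(1+v_i)$ and using
$\sum_i\delta_i=0$ gives
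\begin{equation}\label{eq:taylor}
 \Lambda(z)=n\log U-\frac{\Psi_2(z)}{U^2}+\frac{\Psi_3(z)}{U^3}+O^*(U^{-4}).
\end{equation}
This applies to every canonical allocation. Replacing $t^0$ by $t$
changes~\eqref{eq:psi3} by $O^*(U^{-1})$. The linear terms
in~\eqref{eq:psi3} and~\eqref{eq:psi2} cancel in~\eqref{eq:taylor}, and we
obtain
\begin{equation}\label{eq:welfare}
 \Lambda(z(\varepsilon))=n\log U+\Lambda_0
 -\frac{\eta\dev(\varepsilon)^2}{U^3}+O^*(U^{-4}),\qquad
 \Lambda_0:=-\frac{\kappa_0}{U^2}+\frac{\alpha_0-\kappa_1}{U^3}.
\end{equation}

\step{Every optimal allocation is canonical.}
Let $z$ be optimal. By~\eqref{eq:welfare},
$\Lambda(z)\ge n\log U-O^*(U^{-2})$. The inequality
$\log(1+v)\le v-\frac14\min\{v^2,1\}$, valid for $v\ge-1$, gives
\[
 \Lambda(z)\le n\log U-\frac1{U^2}\sum_it_i\xi_i(z_i)
 -\frac14\sum_i\min\{v_i^2,1\}.
\]
All subtracted terms are nonnegative. Hence $t_i\xi_i(z_i)=O^*(1)$ and
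$v_i=O^*(U^{-1})$, and so $\delta_i=O^*(1)$. Thus~\eqref{eq:taylor} applies to
$z$, with $\Psi_3(z)=O^*(1)$. If $z$ were noncanonical, Lemma~\ref{lem:gap}
would give an $\varepsilon$ with
\[
 \Lambda(z(\varepsilon))-\Lambda(z)
 \ge\frac{\nu^{-22}\mu^{-2\ell_r}}{U^2}-O^*(U^{-3})>0,
\]
contradicting optimality.

\step{The threshold.}
Define the positive rational number
\[
 \tau:=U\Bigl(1+\frac1n\Bigl(\Lambda_0-\frac{\eta}{16U^3}\Bigr)\Bigr).
\]
Since $\Lambda_0=O^*(U^{-2})$, we have
\[
 n\log\tau=n\log U+\Lambda_0-\frac{\eta}{16U^3}+O^*(U^{-4}).
\]
In a yes-instance, some $\varepsilon$ has
$\dev(\varepsilon)^2\le\frac1{64}<\frac1{16}$, so~\eqref{eq:welfare} gives
$\NSW(z(\varepsilon))>\tau$. In a no-instance, every $\varepsilon$ has
$\dev(\varepsilon)^2\ge\frac9{64}>\frac1{16}$, so every canonical allocation
has Nash welfare below $\tau$. As optimal allocations are canonical,
$\OPT_0\ge\tau$ holds exactly in the yes-instances.

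\step{Encoding length and exact optimization.}
There are $O(\nu^3)$ agents, which is polynomial in the size of the source
instance. The matrix $M$ has $O(\log\nu)$ bits, and the exponents $\ell_j$ are
polynomially bounded. Hence all vectors, the penalties, $U$, and $\tau$ are
computable in polynomial time. Both coordinates of $\boldsymbol m$ are positive
integers. Multiplying all item values and $\tau$ by the product of their
denominators makes them positive integers, and it scales the welfare of every
allocation by the same factor. Finally, an optimal allocation would decide the
source instance through the integer comparison of $\prod_iu_i(z_i)$ with
$\tau^n$.
\end{proof}

\begin{remark}
The hardness depends on the binary encoding of the multiplicities. With two
item types, dynamic programming over the agents and the remaining supply finds
an optimal allocation in time polynomial in the input length and the number of
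items. The relative welfare gap in our reduction is exponentially small, as it
must be in view of the FPTAS of~\cite{NE26}.
\end{remark}

\section{Conclusion}

Maximizing Nash welfare is $\np$-hard with two item types, whether the agents
are listed individually or given by binary multiplicities. Combined
with~\cite{NE26}, this shows that exact $p$-mean welfare maximization becomes
hard at two item types for every fixed rational $p<1$, and at three for
egalitarian welfare. The hard instances have nearly identical valuations: by
increasing $Z$, every agent's item values can be brought within a factor
$1-2^{-n}$ of a common valuation.

We have not tried to optimize the constants, and our gadgets contain many
agents. It would be interesting to find a reduction whose number of agents is
linear in the size of the source instance, since this could give a tight
exponential lower bound in $n$.

\appendix

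\section{Proofs of the Technical Lemmas in Section~\ref{sec:hardness}}
\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:line}}

\begin{proof}
By~\eqref{eq:det}, $\ind=\pm\det(\cdot,g)$. Since $g$ is primitive, consecutive
points of the first line differ by $g$. Put $H:=V/|\chi|\ge1000\gamma$. From
$\gamma\xi(P)=V\ind(P)+\chi e(P)$ we get $t\xi(P)=|\theta|H\ind(P)-\theta e(P)$.
Therefore
\[
 \varphi(P)=\varphi_*+|\theta|H(\ind(P)-\zeta)+\frac{(e(P)-\theta)^2}2,
 \qquad \varphi_*:=t\beta+|\theta|H\zeta-\frac{\theta^2}2 .
\]
This proves (a). It also proves (b) when $\ind(P)\ge\zeta+1$, because
$|\theta|H\ge1000\gamma^2$.

Suppose that $\ind(P)\le\zeta-1\le-\frac35$ and $\xi(P)+\beta\ge0$. Then
$\chi e(P)\ge-\frac V{20}+\frac{3V}5>\frac V2$, so $|e(P)|>H/2$ and
$\varphi(P)\ge H^2/8$. On the other hand, $t|\beta|\le|\theta|H/20$ gives
$\varphi_*\le(\frac1{20}+\frac25)|\theta|H\le6\gamma H$. Hence
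$\varphi(P)-\varphi_*\ge H(H/8-6\gamma)\ge2\gamma^2$, which completes (b).

For (c), we have $\gamma(\xi(P)+\beta)=V\zeta+\chi e(P)+\gamma\beta$. The last
two terms have total absolute value at most $0.013V+0.05V$. Thus
$0<\gamma(\xi(P)+\beta)<V/2$. Multiplying by $t/\gamma=|\theta|/|\chi|$ proves
(c).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:forms}}

\begin{proof}
\textbf{The form $E$.}
Put $E_0:=\det(\Delta,\cdot)$. Then
\[
 E_0(d_1)=2000A+B,\qquad E_0(d_2)=-A,\qquad E_0(d_3)=B,\qquad
 E_0(\Delta')=-1,
\]
and $0<B<10^{-4}A$. Define $E$ on the independent vectors $G,s$ by
$E(G):=\gamma_0$ and $E(s):=a_2^2\gamma_0$, where
\[
 \gamma_0:=\frac2{a_3\bigl(a_1(a_2^3+1)+a_2^2\bigr)-(a_2^3+1)}
 =\Theta(\nu^{-9}).
\]
It follows that $E(s)=\Theta(\nu^{-5})$,
$E(F)=(a_2^3+1)\gamma_0=\Theta(\nu^{-3})$, and
$E(\Delta)=a_1E(F)+E(s)=\Theta(\nu^{-2})$. The choice of $\gamma_0$ gives
$E(\Delta')=(E(F)-a_3E(\Delta))/2=-1$. Comparing $E$ and $E_0$ on the fixed
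basis $\Delta,\Delta'$ shows that $E=E_0+O(\nu^{-2})$.

\step{The base points.}
A base point may be shifted by integer multiples of its direction. We can
therefore choose $b_g$ so that
\begin{align*}
 E_0(b_g)/E_0(g)&\in[-3,-2] &&\text{for } g=d_1,d_3,\\
 E_0(b_g)/E_0(g)&\in[2,3] &&\text{for } g=-d_2,\\
 E(b_g)/E(g)&\in[-3,-2] &&\text{for } g=F,G.
\end{align*}
The first three base points are absolute constants.

\step{The form $X$.}
With $E_0$ in place of $E$, we would have $K_1\le6(2001A)^3<2^{36}A^3$,
$K_3\le2AB^3<2^{36}A^3$, and $K_2\ge\frac32\cdot2^{48}A^3$. For large $\nu$,
the actual values are $\Theta(1)$ and satisfy $K_1,K_3<2^{36}A^3$ and
$K_2>\frac54\cdot2^{48}A^3$. Consequently, the function
\[
 \varrho\longmapsto\frac{K_1}{\varrho}-K_2+\frac{K_3}{2000+\varrho}
\]
is positive at $\varrho=K_1/K_2=\Theta(1)$ and negative at $\varrho=2^{-12}$.
Its derivative is $O(1)$ between these points. Bisection finds a rational
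$\varrho$ in this interval, with $O(\log\nu)$ bits, at which the function has
absolute value at most $\nu^{-10}$. Define $X$ by $X(d_1):=\varrho$ and
$X(d_2):=1$. Then $X(d_3)=2000+\varrho$, which proves (c).

We have $X(\Delta)=\Theta(1)$ by~\eqref{eq:Delta}. The definitions of $F$, $s$,
and $G$ now give the remaining entries of the table. By~\eqref{eq:det} and
$\det(d_2,d_1)=1$,
\[
 \det(X,E)=E(d_1)+\varrho|E(d_2)|=\Theta(1),\qquad
 \det(X,E)\ge E(d_1)\ge2000|E(d_2)|.
\]
This proves (a).

For $g=d_1,-d_2,d_3$, the ratio $|X(g)|E(g)/\det(X,E)$ is at most $2^{-12}$,
$1/2000$, and $2\cdot10^{-4}$, respectively. For $g=F,G$, it is
$O(\nu^{-1})$. The other assertions in (b) follow from the choice of the base
points. Since $|\det(b_g,g)|\le1$, equation~\eqref{eq:det} gives
$X(b_g)=O(1/E(g))$, so each $b_g$ has norm $O(\nu^9)$.

\step{Partial sums.}
The form $X$ is positive on $d_1,d_2,d_3$. A sum $v$ as in (d) therefore
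satisfies $0<X(v)<X(\Delta)$. Since $\Delta$ is primitive, the integer vector
$v$ is not parallel to $\Delta$. Hence $E_0(v)$ is a nonzero integer, and
$|E(v)|\ge1-O(\nu^{-2})\ge1/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scales}}

\begin{proof}
\textbf{Part (a).}
Choose nonzero integer vectors $W_1,W_2$ with $O(\log\nu)$ bits such that
$E(W_1)=0$ and $X(W_2)=0$. They are independent. Choose a multiple $K$ of $10$
with $O(\log\nu)$ bits such that
\[
 \omega:=K\det(W_1,W_2)\ge\nu^{50}
 \max\Bigl\{\Bigl|\frac{X(W_1)}{E(W_2)}\Bigr|,
            \Bigl|\frac{E(W_2)}{X(W_1)}\Bigr|\Bigr\}.
\]
The maps $T_1(v):=v+K\det(W_1,v)W_1$ and $T_2(v):=v-K\det(W_2,v)W_2$ are
integral, have determinant one, and are congruent to the identity modulo $10$.
Put $M:=T_1T_2$. In the coordinates $v=v_1W_1+v_2W_2$, its matrix is
\[
 \begin{pmatrix}1+\omega^2&\omega\\ \omega&1\end{pmatrix},
\]
and the given forms are $X(v)=X(W_1)v_1$ and $E(v)=E(W_2)v_2$. Let
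$\psi>\omega$ be the positive root of $\psi^2=\omega\psi+1$, and put
\[
 \mu:=\psi^2,\qquad X^*(v):=X(W_1)(v_1+v_2/\psi),\qquad
 E^*(v):=E(W_2)(v_2-v_1/\psi).
\]
Substitution gives $X^*\circ M=\mu X^*$ and $E^*\circ M=\mu^{-1}E^*$. The lower
bound on $\omega$ gives the required estimates.

\step{Part (b).}
Write $x=\beta_1X^*+\beta_2E^*$ and $y=\beta_3X^*+\beta_4E^*$. All four
coefficients are $O(1)$, because $\det(X^*,E^*)=\Theta(1)$. Evaluate these
identities at $\Delta$. Since $X^*(\Delta)=\Theta(1)$ and
$E^*(\Delta)=O(\nu^{-2})$, we find $\beta_1=\Theta(1)$ and
$-\beta_3=\Theta(1)$. Let $\xi_\Lt$ and $\xi_\Rt$ be rational approximations of
the multiples $x/\beta_1$ and $-y/\beta_3$, with relative error at most
$\nu^{-50}$ in the factor. For $\ell\ge1$,
\[
 \mu^{-\ell}x\circ M^\ell=\beta_1X^*+\beta_2\mu^{-2\ell}E^*,
\]
and similarly for $y$. This gives the estimates for $\xi_\Lt$ and $\xi_\Rt$.

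Put $W_0:=(-9,0)=9(6d_2-d_1)$ and $W:=M^{\ell^*+1}W_0$. Then
$W\equiv(1,0)\pmod{10}$. Since $X^*(W_0)=\Theta(1)$, we have
\[
 X^*(W)=\Theta(\mu^{\ell^*+1}),\qquad E^*(W)=O(\mu^{-\ell^*-1}).
\]
In particular, $x(W)>0>y(W)$. The form
\[
 E':=E^*-\frac{E^*(W)}{X^*(W)}X^*
\]
vanishes on $W$, so it is a real multiple of $\det(W,\cdot)$. For
$0\le\ell\le\ell^*$,
\[
 \mu^\ell E'\circ M^\ell=E^*+O(\mu^{2\ell-2\ell^*-2})X^*=E+O(\nu^{-50}).
\]
Taking $\ell=0$ shows that $E'=\det(\Delta,\cdot)+O(\nu^{-2})$. Its
coefficients are therefore positive, as $x(\Delta)>0>y(\Delta)$. Let $e$ be a
rational multiple of $\det(W,\cdot)$ that equals $E'$ up to a factor
$1+O(\nu^{-50})$. All the approximated numbers lie in $\mathbb Q(\psi)$ and
have polynomial encoding length there, so the computation takes polynomial
time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

\begin{proof}
For $i\in[k_0]$, put $\pi_i:=i+2k_0i^2$. If $i\neq j$, then
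\[
 \pi_i-\pi_j=(i-j)\bigl(1+2k_0(i+j)\bigr)
\]
is nonzero. It determines $i-j$ through its residue modulo $2k_0$, and then it
determines $i+j$. Put $H:=2\pi_{k_0}+1$ and $R:=(n_0+1)H$. The numbers
\[
 c=aH+\pi_i-\pi_j\qquad(a\in[n_0],\ i,j\in[k_0],\ i\ne j)
\]
are therefore distinct and positive, and none is a multiple of $H$. Let $J$ be
the set of these numbers, so that $k_0+|J|=r$. Let $\ell_1<\dots<\ell_r$ be the
numbers $2R-\pi_i$ for $i\in[k_0]$ and $4R+c$ for $c\in J$. We index the
gadgets by $i$ and $c$ accordingly.

Define
\[
 \Pi:=\sum_{j=1}^{k_0}\sum_{a\in C_j}\mu^{aH-\pi_j}\le r\mu^R,\qquad
 \lambda^*:=\Pi\mu^{2R}\frac{E^*}{E^*(s)}-\mu^{-4R}\frac{X^*}{X^*(s)}.
\]
The denominators are nonzero by Lemma~\ref{lem:forms}(a). We have
$\lambda^*(M^\ell s)=\Pi\mu^{2R-\ell}-\mu^{\ell-4R}$. Up to an error of at most
$r/\mu$, this equals $\Pi\mu^{\pi_i}$ for the gadget indexed by $i$, and
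$-\mu^c$ for the gadget indexed by $c$. Let $v\in\{0,1\}^r$. Since
$r^2/\mu\le1/16$, the number
\begin{equation}\label{eq:affine}
 \lambda^*\Bigl(\sum_jv_js_j\Bigr)-\sum_{a=1}^{n_0}\mu^{aH}
\end{equation}
differs by at most $1/16$ from
\[
 \Pi\sum_{i=1}^{k_0}v_i\mu^{\pi_i}-\sum_{c\in J}v_c\mu^c
 -\sum_{a=1}^{n_0}\mu^{aH}.
\]
Regard the last expression as an integer polynomial in $\mu$. Its coefficients
are as follows.
\begin{itemize}
\item The coefficient of $\mu^{aH}$ is $|\{i:v_i=1,\ a\in C_i\}|-1$.
\item For $c=aH+\pi_i-\pi_j\in J$, the coefficient of $\mu^c$ is $v_i-v_c$ if
$a\in C_j$, and $-v_c$ otherwise.
\item All other coefficients are zero.
\end{itemize}

In a yes-instance, choose the $v_i$ according to an exact cover, and then
choose each $v_c$ to cancel the coefficient of $\mu^c$. The polynomial is then
zero. In a no-instance, the polynomial is nonzero for every $v$, and its
coefficients have absolute value at most $k_0$. Its value at $\mu$ then has
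absolute value at least $1-k_0/(\mu-1)\ge1/2$.

Finally, substitute $v_j=(1+\varepsilon_j)/2$. This turns~\eqref{eq:affine}
into a linear form in $\sum_j\varepsilon_js_j$ minus a constant. Their
coefficients lie in a real quadratic field and have polynomial encoding length.
Round them to rationals so that the value changes by at most $1/16$ for every
$\varepsilon$, and call the results $\lambda$ and $T$. The total error is at
most $1/8$, which gives the bounds $1/8$ and $3/8$.
\end{proof}

\end{document}
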